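\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\out}{^{\rm out}}
\newcommand{\inc}{^{\rm in}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A stability criterion for degenerate solitary waves\\ in Korteweg's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solitary wave of Korteweg's model is known to be stable if the moment of instability $m$ has positive second derivative with respect to speed, and unstable if this derivative is negative. We give a nonlinear stability criterion that allows degeneracy of any order, finite or infinite. For analytic constitutive laws it says that the wave is stable if and only if $m$ is strictly convex near its speed. For $C^\infty$ laws we show that this statement is false: there are stable waves that are saddle points of the energy at fixed momentum, and the curve of momentum against speed does not determine stability. The general criterion involves one further, explicit constant, which measures the momentum radiated by a wave whose speed drifts slowly.
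\end{abstract}

\section{Introduction}\label{s1}

Continuing the work of Benzoni-Gavage, Danchin, Descombes, and Jamet \cite{BDDJ} and of Zumbrun \cite{Z}, we study orbital stability of a solitary wave $U=(v,u)=\bar U(x-\bar st)$ of
\begin{equation}\label{EK}
\begin{aligned}
v_t-u_x&=0,\\
u_t+p(v)_x&=-\big(\kappa(v)v_{xx}+\tfrac12\kappa'(v)v_x^2\big)_x .
\end{aligned}
\end{equation}
This is the isentropic Korteweg model in Lagrangian coordinates. The pressure $p$ and the capillarity $\kappa>0$ are arbitrary $C^\infty$ functions. Constant $\kappa$, the main case in \cite{Z}, gives the generalized good Boussinesq equation. We subtract the endstate, so that $\bar U\not\equiv0$ tends to $0$ at $\pm\infty$. As in \cite{Z}, the endstate is a saddle point of the profile equation:
\[
|\bar s|<c:=\sqrt{-p'(0)}.
\]

Put $F(v)=-\int_0^v(p-p(0))$. On $X=H^1(\RR)\times L^2(\RR)$, the energy and the momentum are
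\[
\cH(U)=\int \tfrac12u^2+F(v)+\tfrac12\kappa(v)v_x^2,\qquad \cQ(U)=\int uv,
\]
and \eqref{EK} reads $U_t=\partial_xJ\cH'(U)$ with $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The wave belongs to a family $\bar U^s=(\bar v^s,-s\bar v^s)$ of even critical points of $\cH+s\cQ$, with $\bar U=\bar U^{\bar s}$. The moment of instability is
\[
m(s)=(\cH+s\cQ)(\bar U^s),\qquad\text{so that}\qquad m'(s)=\cQ(\bar U^s).
\]

If $m''(\bar s)>0$, the wave is stable \cite{BS,BDDJ}. Zumbrun \cite{Z} showed that the second derivative of the Evans function at the origin is a nonzero multiple of $m''(\bar s)$, and deduced that there is an unstable eigenvalue if $m''(\bar s)<0$. Nonlinear instability in that case is proved in \cite{Liu,A}.

For $m''(\bar s)=0$, the expected answer is that of Grillakis, Shatah, and Strauss \cite{GSS}: \emph{the wave is stable if and only if $m$ is strictly convex near $\bar s$}. Their argument does not cover the degenerate case, as Comech and Pelinovsky \cite{CP} pointed out. For classes of equations with invertible symplectic operator, most of the statement was recovered in \cite{CP} and by Maeda \cite{M}. Maeda's stability theorem, which includes strictly convex degeneracies of finite order, does not need invertibility. The instability theorems do, and $\partial_xJ$ is not invertible. For such operators, degenerate instability is known in particular cases. Comech, Cuccagna, and Pelinovsky \cite{CCP} treated critical waves of generalized KdV equations. Chiron \cite{C} treated a cusp in the energy--momentum diagram of the nonlinear Schr\"odinger equation, which corresponds to \eqref{EK} with a special capillarity. Li, Ohta, Wu, and Xue \cite{LOWX} treated the critical speed for \eqref{EK} with constant $\kappa$ and a pure power nonlinearity.

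Here we allow all $p$ and $\kappa$ and every kind of degeneracy. Let
\[
W(s)=m(s)-m(\bar s)-m'(\bar s)(s-\bar s),
\]
and define two indices in $[-\infty,+\infty]$ by
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda_+&=\sup\{\lambda\in\RR:\ W'\le\lambda W\text{ on some interval }(\bar s,\bar s+\delta)\},\\
\Lambda_-&=\inf\{\lambda\in\RR:\ W'\ge\lambda W\text{ on some interval }(\bar s-\delta,\bar s)\},
\end{aligned}
\end{equation}
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. Each inequality in \eqref{Lambda} forces $W\le0$ on its interval. If $W<0$ on a punctured neighborhood of $\bar s$, then $\Lambda_+=\liminf_{s\downarrow\bar s}W'/W$ and $\Lambda_-=\limsup_{s\uparrow\bar s}W'/W$. Next, let $M(s)=\int\bar v^s\,dx\neq0$ be the mass of the wave, and set
\begin{equation}\label{beta}
\begin{gathered}
b_\pm(s)=\frac1{2\sqrt c}\,\frac{d}{ds}\big((c\pm s)M(s)\big),\qquad
\omega_\pm=\frac{b_\pm^2}{b_+^2+b_-^2},\\
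\beta=\frac{\omega_-(\bar s)}{c+\bar s}-\frac{\omega_+(\bar s)}{c-\bar s}.
\end{gathered}
\end{equation}
The vector $b=(b_+,b_-)$ never vanishes, since $(c-s)b_+-(c+s)b_-=\sqrt c\,M$. Stability and instability below are nonlinear and orbital, in the norm of $X$; see Definition \ref{stable}.

\begin{theo}\label{main}
The wave $\bar U$ is stable if $\Lambda_+<\beta<\Lambda_-$. It is unstable unless $\Lambda_+\le\beta\le\Lambda_-$.
\end{theo}

\begin{cor}\label{analytic}
The wave is stable if $m$ is strictly convex near $\bar s$. It is unstable if $m$ is concave, possibly affine, on a one-sided neighborhood of $\bar s$. If $p$ and $\kappa$ are real analytic, or if $m^{(k)}(\bar s)\ne0$ for some $k\ge2$, one of these alternatives holds. In these cases $\bar U$ is stable if and only if $m$ is strictly convex near $\bar s$.
\end{cor}

For general smooth laws the convexity criterion fails, and $\beta$ cannot be dispensed with.

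\begin{theo}\label{examples}
Let $\kappa\equiv1$. Each of the following occurs for suitable $C^\infty$ pressure laws.
\begin{enumerate}
\item[\rm(i)] The wave is stable, although $W<0$ on a punctured neighborhood of $\bar s$ and $\cH$ has a strict maximum at $\bar U$ along a smooth curve in $\{\cQ=\cQ(\bar U)\}$.
\item[\rm(ii)] Two laws have the same function $s\mapsto\cQ(\bar U^s)$ near $\bar s$, and the wave of speed $\bar s$ is stable for one and unstable for the other.
\item[\rm(iii)] There are both stable and unstable waves with $\Lambda_+=\beta<\Lambda_-$.
\end{enumerate}
\end{theo}

The formal reason for Theorem \ref{main} is as follows. A wave whose speed $\sigma(t)$ drifts slowly must shed its excess mass in two sound waves, one on each side. These carry away the released energy $-W(\sigma)$ in the proportions $\omega_\pm$, and with it the momentum $-\beta W(\sigma)$. Balance of momentum then gives
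\begin{equation}\label{formal}
|b|^2\dot\sigma\approx-W'(\sigma)+\beta W(\sigma).
\end{equation}
This equation is of first order. The drift therefore stops where the right-hand side changes sign, whether or not there is an energy barrier. Adiabatic equations of this kind were derived formally by Pelinovsky and Grimshaw \cite{PG} and by Pelinovsky, Kivshar, and Afanasjev \cite{PKA}. Our main task is to prove a substitute for \eqref{formal}, Proposition \ref{drift}, that holds for perturbations in $X$ and for unlimited times.

\begin{rem}
Several of our tools are borrowed. Martel and Merle \cite{MM} combined monotonicity formulae with a virial functional of Bona--Souganidis--Strauss type \cite{BSS} to treat the critical KdV equation. Monotonicity of localized momentum for subsonic waves is used in \cite{BGS}. The approximation of the virial weight by test functions in Lemma \ref{escape} follows Lin \cite{Lin}. What we add is a lower bound for the radiated energy with the exact constant, \eqref{claim}. It shows that almost all the released energy leaves the wave. In contrast to work on asymptotic stability such as \cite{BCDM}, we need no information about imaginary eigenvalues of the linearization.
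\end{rem}

\begin{rem}
Two limitations should be noted. First, Theorem \ref{main} does not decide the cases of equality. These require $W$ to vanish to infinite order without vanishing identically, and by Theorem \ref{examples}(iii) they cannot be decided from $\Lambda_\pm$ and $\beta$. Second, for nonconstant $\kappa$ global existence is not known in general, and our conclusions have the customary conditional meaning given in Definition \ref{stable}. For constant $\kappa$ they are unconditional.
\end{rem}

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|$ for the norm of $X$ and $\ip\cdot\cdot$ for the $L^2$ pairing. For $Z=(z_1,z_2)$, let $|Z|_1^2=z_1^2+z_{1,x}^2+z_2^2$. Constants $C$, and those implied by $O(\cdot)$, depend only on $p$, $\kappa$, and $\bar U$.

Smooth solutions of \eqref{EK} satisfy
\begin{equation}\label{mom}
\begin{gathered}
(uv)_t=\big(\Sigma(U)-K(v)_{xx}\big)_x,\qquad K(v)=\int_0^v\xi\kappa(\xi)\,d\xi,\\
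\Sigma(U)=\tfrac12u^2+vF'(v)-F(v)+\tfrac12\big(3\kappa(v)+v\kappa'(v)\big)v_x^2 .
\end{gathered}
\end{equation}
By a \emph{solution} we mean a function $U\in C([0,T);X)$ that conserves $\cH$ and satisfies \eqref{EK} and \eqref{mom} in distributions. It then conserves $\cQ$. Let $d(U)=\inf_y\|U(\cdot+y)-\bar U\|$.

\begin{defi}\label{stable}
The wave is \emph{stable} if, for each $\varepsilon>0$, every solution with $\|U(0)-\bar U\|$ small enough satisfies $d(U(t))<\varepsilon$ on $[0,T)$. It is \emph{unstable} if there are $\varepsilon>0$ and $\zeta\in C_c^\infty$ such that, for all small $a>0$, no solution with $U(0)=\bar U+a\zeta$ exists and satisfies $d(U(t))<\varepsilon$ for all $t\ge0$.
\end{defi}

For constant $\kappa$, the linearization of \eqref{EK} at $0$ generates a bounded group on $X$, and the nonlinearity $(0,(F'(v)-c^2v)_x)$ is Lipschitz on bounded subsets of $X$. Hence the Cauchy problem is locally well posed in $X$, and solutions continue while they stay bounded. The conservation laws follow by approximation with smooth data. Stability then includes global existence, and instability means that the solution leaves $\{d<\varepsilon\}$ in finite time. For local existence of smooth solutions with general $\kappa$, see \cite{BDD}.

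The profiles satisfy
\begin{equation}\label{profile}
\kappa(\bar v^s)(\bar v^s_x)^2=2F(\bar v^s)-s^2(\bar v^s)^2 .
\end{equation}
The value $\bar v^s(0)$ is a simple zero of $2F(v)-s^2v^2$, the function $\bar v^s$ has one sign, and $\bar v^s_x$ vanishes only at $0$. By the stable manifold theorem with parameters,
\begin{equation}\label{decay}
|\partial_s^j\partial_x^k\bar U^s(x)|\le C_{jk}e^{-2\theta|x|}
\end{equation}
for $s$ near $\bar s$ and every small $\theta>0$. The Hessian $\cL^s=(\cH+s\cQ)''(\bar U^s)$ has the form
\begin{equation}\label{hess}
\ip{\cL^sZ}Z=\int\kappa(\bar v^s)z_{1,x}^2+V^s(x)z_1^2+2sz_1z_2+z_2^2,
\end{equation}
with $V^s=c^2+O(e^{-2\theta|x|})$. Differentiating the profile equation gives
\begin{equation}\label{ids}
\cL^s\bar U^s_x=0,\qquad \cL^s\partial_s\bar U^s=-J\bar U^s,\qquad m''(s)=\ip{J\bar U^s}{\partial_s\bar U^s}.
\end{equation}
Write $\cL=\cL^{\bar s}$. The next two lemmas are standard; compare \cite{GSS,BDDJ}.

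\begin{lem}\label{coercive}
There are an even $\zeta\in C_c^\infty$ and an odd $\chi\in C_c^\infty$ with
\[
\ip{\cL\zeta}\zeta<0,\qquad \ip\zeta{J\bar U}=1,\qquad \ip\chi{\bar U_x}=1 .
\]
For $s$ near $\bar s$, we have $\ip{\cL^sZ}Z\ge\|Z\|^2/C$ whenever
\begin{equation}\label{orth}
\ip Z{\cL\zeta}=\ip Z\chi=0 .
\end{equation}
\end{lem}

\begin{proof}
The form \eqref{hess} is $\int(z_2+sz_1)^2$ plus a Sturm--Liouville form in $z_1$. The latter has positive essential spectrum, and its null function $\bar v^s_x$ has one zero. So $\cL$ has Morse index one, kernel $\RR\bar U_x$, and an even negative direction. Negative directions form an open set, and $J\bar U\ne0$ is even. Density and scaling give $\zeta$ and $\chi$.

Since the index is one, the form is nonnegative on the $\cL$-orthogonal complement of $\zeta$, and it vanishes there only on the kernel. It is therefore positive on the subspace \eqref{orth}. Being a compact perturbation of a coercive form, it is coercive on that subspace. This persists for $s$ near $\bar s$.
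\end{proof}

With a solution $U$ we associate the time-independent function
\begin{equation}\label{g}
g(s)=\cH(U)+s\cQ(U)-m(s)=-W(s)+g(\bar s)+g'(\bar s)(s-\bar s).
\end{equation}

\begin{lem}\label{modulation}
There is $\varepsilon_1>0$ such that every solution in the tube $\{d<\varepsilon_1\}$ can be written
\[
\tilde U(x,t):=U(x+y(t),t)=\bar U^{\sigma(t)}(x)+Z(x,t),
\]
where $\sigma,y\in C^1$, $Z$ satisfies \eqref{orth}, and $|\sigma-\bar s|+\|Z\|\le Cd(U)$. Moreover,
\begin{gather}
g(\sigma)=\tfrac12\ip{\cL^\sigma Z}Z+O(\|Z\|^3),\qquad \|Z\|^2/C\le g(\sigma)\le C\|Z\|^2,\label{energy}\\
g'(\sigma)=\ip{J\bar U^\sigma}Z+\cQ(Z),\label{gprime}\\
|\dot\sigma|^2+|\dot y-\sigma|^2\le C\int_{|x|\le C}|Z|_1^2 .\label{par}
\end{gather}
For every fixed $Y\in H^2\times H^2$,
\begin{equation}\label{weak}
\frac d{dt}\ip Y{\tilde U}=-\big\langle JY_x,\ \cL^\sigma Z+\cN+(\dot y-\sigma)J\tilde U\big\rangle,
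\end{equation}
where $\|\cN\|_{X^*}\le C\|Z\|^2$ and $|\ip\psi\cN|\le C\int|\psi|_1|Z|_1^2$ for all $\psi\in X$.
\end{lem}

\begin{proof}
By \eqref{ids}, $\ip{\partial_s\bar U^{\bar s}}{\cL\zeta}=-1$. By parity, the Jacobian of \eqref{orth} with respect to $(\sigma,y)$ is then diagonal and invertible at $\bar U$. The implicit function theorem gives the decomposition. The parameters are $C^1$ because $U$ is $C^1$ in time with values in $H^{-2}$. Taylor expansion at $\bar U^\sigma$ and Lemma \ref{coercive} give \eqref{energy} and \eqref{gprime}. Identity \eqref{weak} is \eqref{EK} in the moving frame, with $\cN$ the quadratic Taylor remainder of $\cH'$ at $\bar U^\sigma$. Taking $Y=\cL\zeta$ and $Y=\chi$ in it gives \eqref{par}.
\end{proof}

\section{Radiation estimates}\label{s:rad}

Throughout this section, $U$ is a solution that stays in the tube of Lemma \ref{modulation} on $[0,T)$.

\subsection{Construction of the localized functionals}

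Let $\phi(x)=(1+e^{-\theta x})^{-1}$, so that $|\phi''|\le\theta\phi'$ and $|\phi'''|\le\theta^2\phi'$. For $R\ge1$, put
\[
\phi_\pm=\phi(\pm x-R),\qquad w_\pm=\phi'(\pm x-R),\qquad
\phi_0=1-\phi_+-\phi_-=\int_{x-R}^{x+R}\phi' .
\]
Then $\int w_\pm=1$, $\int\phi_0=2R$, $\phi_0'=w_--w_+$, and
\begin{equation}\label{weights}
|\phi_0'|\le\theta\phi_0,\qquad e^{-\theta|x|}+w_\pm\le C\phi_0,\qquad \phi_\pm+w_\pm\le Ce^{\theta(\pm x-R)} .
\end{equation}
By the last bound and \eqref{decay}, the integral of $\phi_\pm$ or $w_\pm$ against a term containing the profile is $O(e^{-\theta R})$. The size of the perturbation near the wave is measured by
\[
N=\int\phi_0|Z|_1^2 .
\]
By \eqref{par}, $|\dot\sigma|+|\dot y-\sigma|\le C\sqrt N$. The number $\theta$ is fixed small enough for the next two lemmas, and $\varepsilon_1$ is then decreased if necessary.

\begin{lem}\label{local}
We have
\[
g(\sigma)+(c-\sigma)\int\phi_+z_1z_2-(c+\sigma)\int\phi_-z_1z_2\ \ge\ N/C-C\|Z\|^3-Ce^{-\theta R}.
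\]
\end{lem}

\begin{proof}
Use \eqref{energy}, and insert $1=\phi_0+\phi_++\phi_-$ in \eqref{hess}. Up to $O(e^{-\theta R})$, the terms with weight $\phi_\pm$ add up to
\[
\tfrac12\int\phi_\pm\big(\kappa(0)z_{1,x}^2+(z_2\pm cz_1)^2\big)\ge0 .
\]
Let $\hat Z=\sqrt{\phi_0}\,Z$. Since $|\phi_0'|\le\theta\phi_0$, the norm $\|\hat Z\|^2$ is comparable to $N$, and the term with weight $\phi_0$ is $\frac12\ip{\cL^\sigma\hat Z}{\hat Z}+O(\theta N)$, with constants independent of $\theta$. Finally, $\hat Z$ satisfies \eqref{orth} up to $O(e^{-\theta R})$. Lemma \ref{coercive} gives the result if $\theta$ is small.
\end{proof}

Let $A_s=\left(\begin{smallmatrix}c^2&s\\ s&1\end{smallmatrix}\right)$, which is positive definite. Let $e_\pm=(1,\mp c)/(2\sqrt c)$ be the directions of right- and left-moving sound waves. Define $\Pi_\pm\in\RR^2$ by
\[
\Pi_\pm=\int w_\pm A_\sigma Z-\kappa(0)w_\pm''\,(z_1,0).
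\]
By \eqref{hess}, for each fixed $k\in\RR^2$,
\begin{equation}\label{flux}
\ip{w_\pm k}{\cL^\sigma Z}=k\cdot\Pi_\pm+O(e^{-\theta R}).
\end{equation}
The outgoing and incoming fluxes are the vectors $\Phi\out,\Phi\inc\in\RR^2$ with components
\[
\Phi\out_\pm=e_\pm\cdot\Pi_\pm,\qquad \Phi\inc_\pm=e_\pm\cdot\Pi_\mp .
\]

\begin{lem}\label{monotone}
There is $\nu>0$ such that, if $R(t)\ge1$ is Lipschitz with $|\dot R|\le\nu$, then
\[
\frac d{dt}\Big(\mp\int\phi_\pm\tilde u\tilde v\Big)=\cD_\pm+O(e^{-\theta R})
\]
for almost every $t$, where
\begin{equation}\label{diss}
\cD_\pm\ge\big(1-C\|Z\|-C|\dot R|\big)\Big(\frac{(\Phi\out_\pm)^2}{c\mp\sigma}+\frac{(\Phi\inc_\mp)^2}{c\pm\sigma}\Big)\ge0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{mom}, the derivative equals
\[
\int w_\pm\big(\Sigma(\tilde U)+(\dot y\pm\dot R)\tilde u\tilde v\big)-w_\pm''K(\tilde v).
\]
Define $\cD_\pm$ by the same expression with $Z$ in place of $\tilde U$. The difference is $O(e^{-\theta R})$. Consider the quadratic form
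\[
B_\pm(Z)=\tfrac12\int w_\pm\big(A_\sigma Z\cdot Z+3\kappa(0)z_{1,x}^2\big)-\tfrac12\int\kappa(0)w_\pm''z_1^2 .
\]
For small $\theta$ it is comparable to $\int w_\pm|Z|_1^2$, for all $Z\in X+\RR^2$. Since $\|z_1\|_\infty+|\dot y-\sigma|\le C\|Z\|$, we get $\cD_\pm=(1+O(\|Z\|+|\dot R|))B_\pm(Z)$. For a constant vector $k$,
\[
0\le B_\pm(Z-k)=B_\pm(Z)-k\cdot\Pi_\pm+\tfrac12A_\sigma k\cdot k .
\]
Now $A_\sigma e_+\cdot e_-=0$ and $A_\sigma e_\pm\cdot e_\pm=(c\mp\sigma)/2$. Optimizing in $k$ gives
\[
B_\pm(Z)\ge\frac{(e_+\cdot\Pi_\pm)^2}{c-\sigma}+\frac{(e_-\cdot\Pi_\pm)^2}{c+\sigma}.\qedhere
\]
\end{proof}

The next lemma gives the balance of mass and a virial identity.

\begin{lem}\label{balance}
On a time interval where $R$ is constant, there are functions $\mathcal P=(\mathcal P_+,\mathcal P_-)$ and $\mathcal V$ with
\[
\mathcal P_\pm=-\frac{(c\pm\sigma)M(\sigma)}{2\sqrt c}+O(\sqrt{RN}+e^{-\theta R}),\qquad \mathcal V=O(\sqrt{RN}),
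\]
such that
\begin{align}
\dot{\mathcal P}&=\Phi\out-\Phi\inc+O(N+e^{-\theta R}),\label{mass}\\
\dot{\mathcal V}&=g'(\sigma)-\cQ(Z)+b(\sigma)\cdot(\Phi\out+\Phi\inc)\label{virial}\\
&\qquad+O\big(\sqrt R\,N+|m''(\sigma)|\sqrt N+e^{-\theta R}\big).\notag
\end{align}
\end{lem}

\begin{proof}
Let $\mathcal P_\pm=\pm\ip{\phi_0Je_\pm}{\tilde U}$. Its stated value follows from $\int\bar U^s=(M,-sM)$ and the Cauchy--Schwarz inequality. In \eqref{weak}, the terms containing $\cN$ and $\dot y-\sigma$ are $O(N+e^{-\theta R})$ by \eqref{weights}. By \eqref{flux}, the remaining term is $\pm e_\pm\cdot(\Pi_+-\Pi_-)+O(e^{-\theta R})$. This proves \eqref{mass}.

Next let $Y^s=\phi_0J\int_0^x\partial_s\bar U^s$ and $\mathcal V=\ip{Y^\sigma}{\tilde U}$. Both $Y^s$ and $\partial_sY^s$ are odd and are $O(\phi_0)$. Hence $\mathcal V=\ip{Y^\sigma}Z=O(\sqrt{RN})$, and $\dot\sigma\ip{\partial_sY^\sigma}{\tilde U}=O(\sqrt R\,N)$. By \eqref{beta}, $\frac12\int\partial_s\bar U^s=b_+e_++b_-e_-$. Therefore
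\[
JY^s_x=\partial_s\bar U^s-(w_++w_-)(b_+e_++b_-e_-)+O(e^{-\theta R})\quad\text{in }X .
\]
Insert this in \eqref{weak}. By \eqref{ids}, the first term contributes
\[
\ip{J\bar U^\sigma}Z-(\dot y-\sigma)m''(\sigma)+O(N).
\]
By \eqref{flux}, the second contributes $b\cdot(\Phi\out+\Phi\inc)+O(N+e^{-\theta R})$. Now use \eqref{gprime}.
\end{proof}

\subsection{Calculation of the drift}

The following is our rigorous form of \eqref{formal}. Up to the stated error, a speed can be reached only if $g'/g\ge\beta$ there, and the drift can end only where $g'/g\le\beta$.

\begin{prop}\label{drift}
There are $\delta_0,C>0$ with the following property. Suppose that $\sigma_0:=\sigma(0)<s^*\le\sup_{[0,T)}\sigma$, and put
\[
\ell=s^*-\sigma_0,\qquad \gamma=\max_{[\sigma_0,s^*]}g,\qquad \delta=\max\{|\sigma_0-\bar s|,|s^*-\bar s|\}.
\]
Assume that
\begin{equation}\label{hyp}
\delta\le\delta_0,\qquad 0<\gamma\le\ell^{5/2},\qquad g(\sigma_0)\le\gamma^{11/10},
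\end{equation}
and let $\eta=\delta+\gamma^{1/200}/\ell$. Then:
\begin{enumerate}
\item[\rm(a)] $g(s^*)\ge\gamma/2$ and $g'(s^*)\ge(\beta-C\eta)\,g(s^*)$;
\item[\rm(b)] if $T=\infty$ and $s^*=\sup\sigma$, then also $g'(s^*)\le(\beta+C\eta)\,g(s^*)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: scales.} Set
\[
\mu=\gamma^{1/200},\qquad \rho=\mu\ell,\qquad f_0=\gamma/\rho .
\]
By \eqref{hyp}, $\mu^{80}\le\ell\le2\delta_0$. So $\mu$ is as small as we wish, and $\gamma\le f_0$. By \eqref{energy}, $0\le g\le\gamma$ on $[\sigma_0,s^*]$, while $g^{(200)}=-m^{(200)}$ is bounded. On any subinterval of length $\rho$, Taylor's formula and the equivalence of norms on polynomials give $\rho^j|g^{(j)}|\le C(\gamma+\rho^{200})\le C\gamma$ for $j=1,2$. Thus
\begin{equation}\label{interp}
|g'|\le Cf_0,\qquad |g''|=|m''|\le Cf_0/\rho\qquad\text{on }[\sigma_0,s^*].
\end{equation}

Choose an integer $n$ such that $h=\ell/(n+1)$ lies in $[\mu^6\rho/2,\mu^6\rho]$. For $0\le j\le n$, let $\sigma_j=\sigma_0+jh<s^*$, and let $t_j$ be the first time at which $\sigma=\sigma_j$. Define $R_0$ by $e^{-\theta R_0}=\gamma^5$. Then $R_0=O(\log(1/\mu))$, and
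\begin{equation}\label{small}
f_0h\le\mu^6\gamma,\qquad \sqrt{R_0\gamma}\le\mu^6h,\qquad \sqrt\gamma/\rho\le\mu^6 .
\end{equation}
We have no upper bound for the times $t_j$. To keep the errors integrable, we move the cutoffs away from the wave except near these times:
\[
R(t)=R_0+\nu\,{\rm dist}(t,S),\qquad S=\bigcup_{j=0}^n\,[t_j-\gamma^{-2},t_j+\gamma^{-2}].
\]
Then $\int e^{-\theta R(t)}dt\le C(n+1)\gamma^3\le\gamma^2$.

\smallskip
\emph{Step 2: the energy not yet radiated.} Let $r_\pm(t)=\int_0^t\cD_\pm$. These functions are nondecreasing. Since $\|Z(0)\|^2\le C\gamma^{11/10}$, Lemma \ref{monotone} gives
\begin{equation}\label{r}
r_\pm(t)=\mp\int\phi_\pm z_1z_2+O(\mu^6\gamma)\qquad\text{for all }t\in[0,T).
\end{equation}
Define
\begin{align*}
G(t)&=g(\sigma)-(c-\sigma)r_+-(c+\sigma)r_-+C_0\mu^6\gamma,\\
f(s,t)&=g'(s)+r_+(t)-r_-(t).
\end{align*}
Fix $C_0$ large. By \eqref{energy}, \eqref{r}, and Lemma \ref{local}, whenever $\sigma(t)\in[\sigma_0,s^*]$ we have
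\begin{equation}\label{G}
\begin{gathered}
\|Z\|^2+r_++r_-\le C\gamma,\qquad G\ge\mu^6\gamma+N/C,\\
g'(\sigma)-\cQ(Z)=f(\sigma,t)+O(G).
\end{gathered}
\end{equation}
At such times $|f(\cdot,t)|\le Cf_0$ on $[\sigma_0,s^*]$. For any two times $t,t'$, in either order, the definitions give
\begin{equation}\label{exact}
G(t)-G(t')=\int_{\sigma(t')}^{\sigma(t)}f(s,t')\,ds-\sum_\pm\big(c\mp\sigma(t)\big)\big(r_\pm(t)-r_\pm(t')\big).
\end{equation}
Write $G_j=G(t_j)$. Then $G_0\le C\mu^6\gamma$.

\smallskip
\emph{Step 3: the energy radiated between $t_j$ and $t_{j+1}$.} Fix $j<n$. In this step $b$ and $\omega_\pm$ are evaluated at $\sigma_j$. Put
\begin{gather*}
d_\pm=(c\mp\sigma_j)\big(r_\pm(t_{j+1})-r_\pm(t_j)\big)\ge0,\qquad X_j=|\omega_-d_+-\omega_+d_-|,\\
\bar f=f(\sigma_{j+1},t_{j+1}),\qquad \alpha=\mu^6f_0+\sqrt{R_0}\,G_j .
\end{gather*}
We claim that
\begin{equation}\label{claim}
d_++d_--\mu^3X_j\ge\bar fh-C\alpha h .
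\end{equation}
The left side is at least $(d_++d_-)/2$. So we may assume that $\bar f>\alpha$ and $d_++d_-\le2\bar fh$. Since $\bar f\le Cf_0$, we have $h\le\mu^6\le C\alpha/\bar f$.

Let $t'$ be the last time before $t_{j+1}$ at which $\sigma=\sigma_j$, and set
\[
\tau=\min\{t_{j+1}-t',\ 4|b|^2h/\bar f\},\qquad I=[t_{j+1}-\tau,t_{j+1}].
\]
Since $\tau\le C\rho/f_0\le\gamma^{-2}$, we have $R=R_0$ on $I$. Also $\sigma\in[\sigma_j,\sigma_{j+1}]$ on $I$. Let $\Delta\in[0,h]$ be the increment of $\sigma$ over $I$, and let
\[
\xi=\frac{|b|^2\Delta+\bar f\tau}{2|b|}.
\]
Either $\Delta=h$ or $\bar f\tau=4|b|^2h$. In both cases
\begin{equation}\label{xi}
\xi^2\ge\bar fh\tau,\qquad \xi\ge|b|h/2 .
\end{equation}

On $I$, \eqref{exact}, \eqref{small}, and \eqref{G} give $G\le G_j+Cf_0h\le CG_j$, and so $\sqrt{R_0}\,N\le C\alpha$. By \eqref{interp} and the bound on $d_\pm$, we have $f(\sigma(t),t)=\bar f+O(\mu^6f_0)$ on $I$. By \eqref{interp} and \eqref{small}, $|m''(\sigma)|\sqrt N\le C\mu^6f_0$. By \eqref{diss},
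\[
\int_I|b(\sigma(t))-b|\,\big(|\Phi\out|+|\Phi\inc|\big)\,dt\le Ch\sqrt{\tau(d_++d_-)}\le Ch^2 .
\]
Let $\Psi\out=\int_I\Phi\out dt$ and $\Psi\inc=\int_I\Phi\inc dt$, and integrate \eqref{mass} and \eqref{virial} over $I$. All errors are $O(\sqrt{R_0\gamma}+h^2+\alpha\tau)=O(\xi\alpha/\bar f)$. Thus
\[
\Psi\out-\Psi\inc=-b\Delta+O(\xi\alpha/\bar f),\qquad
b\cdot(\Psi\out+\Psi\inc)=-\bar f\tau+O(\xi\alpha/\bar f).
\]
Let $\hat b=b/|b|$, and let $\Psi^\perp$ be the component of $\Psi\inc$ orthogonal to $b$. The two relations give
\begin{equation}\label{outgoing}
\Psi\out=-\xi\hat b+\Psi^\perp+O(\xi\alpha/\bar f).
\end{equation}

For a suitable $\varsigma\in\{\mu^3,-\mu^3\}$, the left side of \eqref{claim} equals $\lambda_+d_++\lambda_-d_-$, where $\lambda_+=1+\varsigma\omega_-$ and $\lambda_-=1-\varsigma\omega_+$. The positive matrix $D={\rm diag}(\lambda_+,\lambda_-)$ satisfies $D\hat b\cdot\hat b=1$ and $|D\hat b\cdot\Psi^\perp|\le\mu^3|\Psi\inc|$. Expanding at $-\xi\hat b$ and dropping the nonnegative quadratic term, we find from \eqref{outgoing} that
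\[
D\Psi\out\cdot\Psi\out\ge\xi^2-2\mu^3\xi|\Psi\inc|-C\xi^2\alpha/\bar f .
\]
Now apply \eqref{diss} on $I$, where $\dot R=0$, and then the Cauchy--Schwarz inequality in time:
\begin{align*}
\tau(\lambda_+d_++\lambda_-d_-)&\ge(1-C\mu^6)\big(D\Psi\out\cdot\Psi\out+|\Psi\inc|^2/C\big)\\
&\ge(1-C\alpha/\bar f)\,\xi^2 .
\end{align*}
The last step uses Young's inequality and $\mu^6\le C\alpha/\bar f$. If $1-C\alpha/\bar f\ge0$, then \eqref{xi} gives \eqref{claim}. Otherwise \eqref{claim} is trivial.

\smallskip
\emph{Step 4: summation.} By \eqref{exact} and \eqref{interp},
\[
G_{j+1}-G_j=\bar fh+O(\mu^6f_0h)-d_+-d_- .
\]
With \eqref{claim}, the main terms cancel, and
\[
G_{j+1}+\mu^3X_j\le\big(1+C\sqrt{R_0}\,h\big)G_j+C\mu^6f_0h .
\]
Since $nh\le\ell\le1$ and $f_0\ell=\gamma/\mu$, iteration gives $G_j\le Ce^{C\sqrt{R_0}}\mu^5\gamma$. As $R_0=O(\log(1/\mu))$, we conclude for small $\mu$ that
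\begin{equation}\label{sum}
\sqrt{R_0}\,\max_{j\le n}G_j\le\mu^4\gamma,\qquad \sum_{j<n}X_j\le\mu\gamma .
\end{equation}

Put $E_\pm=(c\mp\bar s)r_\pm$. The first bound gives
\[
g(\sigma_j)=(E_++E_-)(t_j)+O((\delta+\mu)\gamma).
\]
Now $E_++E_-$ is nondecreasing, and $g$ varies by $O(\mu^6\gamma)$ on an interval of length $h$. Hence both $g(s^*)$ and $(E_++E_-)(t_n)$ equal $\gamma+O((\delta+\mu)\gamma)$. In particular $g(s^*)\ge\gamma/2$.

In the second bound of \eqref{sum}, replacing $\sigma_j$ by $\bar s$ in the coefficients costs $O(\delta\gamma)$. So $(\omega_-(\bar s)E_+-\omega_+(\bar s)E_-)(t_n)=O((\delta+\mu)\gamma)$, and therefore
\[
E_\pm(t_n)=\omega_\pm(\bar s)g(s^*)+O((\delta+\mu)\gamma).
\]
By the definition of $\beta$,
\begin{equation}\label{fstar}
f^*:=f(s^*,t_n)=g'(s^*)-\beta g(s^*)+O(\eta\gamma).
\end{equation}
Note that $\mu^2f_0=\mu\gamma/\ell\le\eta\gamma$. It remains to show that $f^*\ge-C\mu^2f_0$, and in case (b) that $f^*\le C\mu^2f_0$.

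\smallskip
\emph{Step 5: conclusion.} Choose $k$ with $\mu^2\rho\le\sigma_n-\sigma_k\le2\mu^2\rho$. By \eqref{interp}, $f(s,t_n)=f^*+O(\mu^2f_0)$ for $s\in[\sigma_k,s^*]$. By \eqref{exact} and \eqref{sum},
\[
0\le G_n\le\mu^4\gamma+(\sigma_n-\sigma_k)(f^*+C\mu^2f_0).
\]
Since $\mu^4\gamma=\mu^2\rho\cdot\mu^2f_0$, this gives $f^*\ge-C\mu^2f_0$ and proves (a).

For (b), it suffices to exclude the possibility that $f(\cdot,t_n)\ge2\mu^2f_0$ on all of $[\sigma_k,s^*]$. Suppose that this holds. If $\sigma(t)=\sigma_k$ for some $t>t_n$, then \eqref{exact} gives $G(t)\le\mu^4\gamma-2\mu^4\gamma<0$, contrary to \eqref{G}. So $\sigma(t)\in(\sigma_k,s^*]$ for all $t\ge t_n$. For these times \eqref{exact} gives
\[
G(t)+\frac1C\sum_\pm\big(r_\pm(t)-r_\pm(t_n)\big)\le G_n+Cf_0h\le CG_n .
\]
On $[t_n,t_n+\gamma^{-2}]$, where $R=R_0$, it follows from \eqref{virial}, \eqref{G}, and \eqref{sum} that
\[
\dot{\mathcal V}\ge2\mu^2f_0-C\mu^4f_0-C\big(|\Phi\out|+|\Phi\inc|\big).
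\]
On this interval $\mathcal V=O(\sqrt{R_0\gamma})$, and the time integral of $|\Phi\out|^2+|\Phi\inc|^2$ is $O(\gamma)$ by \eqref{diss}. Averaging gives $\mu^2f_0\le C\gamma^{3/2}$. This is false for small $\mu$, since $f_0\ge\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{analytic}}

We prove two lemmas that are slightly stronger than the theorem requires. Call $s^*\ne\bar s$ a \emph{barrier} if every solution that starts sufficiently close to $\bar U$ satisfies $\sigma(t)\ne s^*$ for as long as it remains in the tube.

\begin{lem}\label{trap}
Suppose that $W'(s)>(\beta-\sqrt{s-\bar s}\,)\,W(s)$ along a sequence $s\downarrow\bar s$. Then there are barriers $s^*>\bar s$ arbitrarily close to $\bar s$.
\end{lem}

\begin{proof}
As $U(0)\to\bar U$, we have $\sigma_0\to\bar s$ and $g\to-W$ in $C^1$. Since $g(\sigma(t))\ge0$, every point where $W>0$ is a barrier. So we may assume that $W\le0$ on a right neighborhood of $\bar s$.

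Let $s^*$ be a point of the sequence close to $\bar s$, and put $\delta^*=s^*-\bar s$. Then $W(s^*)<0$, because $W'$ vanishes at the zeros of $W$. Hence
\begin{equation}\label{slope}
W'(s^*)/W(s^*)<\beta-\sqrt{\delta^*}.
\end{equation}
It follows that $W$ vanishes to infinite order at $\bar s$, since otherwise $W'/W\to+\infty$. So we may assume that $0<\max_{[\bar s,s^*]}|W|<(\delta^*)^{400}$.

If $s^*$ is not a barrier, it is reached by a sequence of solutions whose data tend to $\bar U$. For these, $g(\sigma_0)\to0$, $\gamma\to\max_{[\bar s,s^*]}|W|$, and $\ell,\delta\to\delta^*$. Thus \eqref{hyp} eventually holds, with $\eta\le3\delta^*$. Passing to the limit in Proposition \ref{drift}(a) gives $W'(s^*)/W(s^*)\ge\beta-C\delta^*$. This contradicts \eqref{slope} when $\delta^*$ is small.
\end{proof}

\begin{lem}\label{escape}
Suppose that $W'(s)\le(\beta+\sqrt{s-\bar s}\,)\,W(s)$ on a right neighborhood of $\bar s$. Then $\bar U$ is unstable.
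\end{lem}

\begin{proof}
By Gronwall's inequality, $W\le0$ on that neighborhood. In particular $m''(\bar s)\le0$. Take $U(0)=\bar U+a\zeta$, with $\zeta$ from Lemma \ref{coercive} and $a>0$ small. With $L=-\ip{\cL\zeta}\zeta>0$, we have
\begin{equation}\label{data}
g(\bar s)=-\tfrac12La^2+O(a^3),\quad g'(\bar s)=a+O(a^2),\quad \sigma_0=\bar s+La+O(a^2).
\end{equation}
Suppose that the solution is global and that $d(U(t))<\varepsilon$ for all $t\ge0$, where $\varepsilon$ is small and independent of $a$. Since $g(\bar s)<0\le g(\sigma(t))$, we have $\sigma(t)>\bar s$ for all $t$. Put $s^*=\sup\sigma$ and $\delta=s^*-\bar s$. Then $a/C\le\delta\le C\varepsilon$.

\smallskip
\emph{Case 1: $m''(\bar s)<0$, or $m''(\bar s)=0$ and $a\ge\delta^{7/4}$.} In the first alternative, $-W'(\sigma)\ge(\sigma-\bar s)/C$. In the second, $|W'(\sigma)|+(\sigma-\bar s)^2\le C\delta^2\le C\delta^{1/4}a$. In both, \eqref{g} and \eqref{data} give
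\begin{equation}\label{case1}
g'(\sigma)\ge a/2,\qquad g(\sigma)+(\sigma-\bar s)^2+a^2\le C\delta^{1/4}g'(\sigma).
\end{equation}
Let $\psi=\partial_s\bar U^{\bar s}-m''(\bar s)\zeta$. By \eqref{ids} and \eqref{orth}, $\ip\psi{J\bar U}=0$ and $\ip{\cL\psi}Z=-\ip{J\bar U}Z$. Derivatives of test functions are dense in $X$, so there is $Y\in C_c^\infty$ with $\|JY_x-\psi\|\le a^2$. Lemma \ref{modulation} and \eqref{case1} give
\[
\frac d{dt}\ip Y{\tilde U}=g'(\sigma)+O\big(\|Z\|^2+|\sigma-\bar s|\,\|Z\|+a^2\big)\ge a/4
\]
for all $t\ge0$. This is impossible, since $\ip Y{\tilde U}$ is bounded.

\smallskip
\emph{Case 2: $m''(\bar s)=0$ and $a<\delta^{7/4}$.} Here $\delta/2\le\ell\le\delta$. By \eqref{g} and \eqref{data},
\[
a\delta/2\le\gamma\le C(\delta^3+a\delta)\le\ell^{5/2},\qquad
g(\sigma_0)\le Ca^2\le C\gamma^2/\ell^2\le C\gamma^{6/5}.
\]
So \eqref{hyp} holds, and Proposition \ref{drift} gives
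\[
g'(s^*)\le(\beta+C\delta)\,g(s^*)+Cg(s^*)^{201/200}/\delta .
\]
Put $w=|W(s^*)|$. Then $g(s^*)=w+O(a\delta)$ and $g'(s^*)\ge-W'(s^*)+a/2$. The contribution of $O(a\delta)$ to the right-hand side is at most $Ca(\delta+(a\delta)^{1/200})<a/2$. Hence
\[
-W'(s^*)<\big(\beta+C\delta+Cw^{1/200}/\delta\big)\,w .
\]
If $W$ vanishes to infinite order at $\bar s$, then $w^{1/200}\le\delta^2$, and this contradicts the hypothesis $-W'(s^*)\ge(\beta+\sqrt\delta)w$. If $W$ vanishes to finite order, then $-W'(s^*)\ge w/\delta$, while the bracket is $o(1/\delta)$. This is again a contradiction for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the hypothesis of Lemma \ref{trap} fails, then $W'\le(\beta-\sqrt{s-\bar s}\,)W$, and hence $W\le0$, on a right neighborhood of $\bar s$. This gives $\Lambda_+\ge\beta$. So $\Lambda_+<\beta$ implies the hypothesis of Lemma \ref{trap}. Similarly, $\Lambda_+>\beta$ implies $W\le0$ on a right neighborhood, and then the hypothesis of Lemma \ref{escape}.

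The symmetry $(v,u)(x,t)\mapsto(v,-u)(-x,t)$ of \eqref{EK} reverses speeds and preserves the values of $m$ and $M$. It replaces $(\beta,\Lambda_+,\Lambda_-)$ by $(-\beta,-\Lambda_-,-\Lambda_+)$. Hence $\Lambda_-<\beta$ implies instability, and $\Lambda_->\beta$ gives barriers arbitrarily close to $\bar s$ on the left.

It remains to see that such barriers on both sides imply stability. Take barriers $s_-<\bar s<s_+$ within $\delta$ of $\bar s$. For data close enough to $\bar U$, we have $g\le C\delta^2$ on $[s_-,s_+]$, and $\sigma(t)\in(s_-,s_+)$ while the solution is in the tube. By \eqref{energy}, $d(U(t))\le C\delta$ during that time. If $C\delta<\varepsilon_1$, continuity shows that the solution never leaves the tube. Since $\delta$ is arbitrary, the wave is stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic}]
If $m$ is strictly convex, then $W>0$ on both sides of $\bar s$, so $\Lambda_\pm=\mp\infty$. If $m$ is concave to the right of $\bar s$, then $W'(s)\le W(s)/(s-\bar s)\le0$ there, so $\Lambda_+=+\infty$. Likewise, concavity to the left gives $\Lambda_-=-\infty$. If $m''$ has finite order at $\bar s$ or vanishes identically, one of these cases occurs.

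It therefore suffices to show that $m$ is analytic when $p$ and $\kappa$ are. The simple zero $v_*(s)=\bar v^s(0)$ is analytic, and \eqref{profile} gives
\begin{equation}\label{mformula}
m(s)=2\int_0^{v_*(s)}v\sqrt{\kappa(v)\big(2F(v)/v^2-s^2\big)}\,dv .
\end{equation}
After the substitution $v=\tau v_*(s)$, the radicand is $1-\tau$ times a function that is analytic in $(\tau,s)$ and positive for $0\le\tau\le1$. So $m$ is analytic.
\end{proof}

\section{Remarks on the nonanalytic case}\label{s:examples}

We end with the examples of Theorem \ref{examples}. They are perturbations of a model in which every wave is degenerate.

Let $\kappa\equiv1$, and let $q:(0,c^2)\to(0,\infty)$ be a decreasing diffeomorphism whose inverse extends smoothly to $0$. Put $F(v)=\frac12v^2q^{-1}(v^2)$ and $p=-F'$. There is a wave with $\bar v^s>0$ for each $0<s<c$. By \eqref{profile} and \eqref{mformula},
\begin{equation}\label{abel}
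m(s)=\frac12\int_{s^2}^{c^2}\frac{q(\xi)\,d\xi}{\sqrt{\xi-s^2}},\qquad
M(s)=\int_{s^2}^{c^2}\frac{-q'(\xi)\,d\xi}{\sqrt{q(\xi)(\xi-s^2)}} .
\end{equation}
The choice $q_0(\xi)={\rm artanh}\sqrt{1-\xi/c^2}$ corresponds to
\begin{equation}\label{model}
F(v)=\tfrac12c^2v^2\,{\rm sech}^2(v^2).
\end{equation}
For this law,
\[
m'(s)=-\frac{cs}2\int_{s^2}^{c^2}\frac{d\xi}{\xi\sqrt{(c^2-\xi)(\xi-s^2)}}=-\frac\pi2 .
\]
So $m$ is affine. By Corollary \ref{analytic} all these waves are unstable, although $m''\equiv0$.

Given $W_0\in C_c^\infty(0,c)$, let $k(\xi)=W_0(\sqrt\xi)$, extended by zero to $\RR$, and put
\[
q=q_0+\epsilon q_1,\qquad q_1(\xi)=-\frac2\pi\int_0^\infty\frac{k'(\xi+\tau)}{\sqrt\tau}\,d\tau .
\]
The function $q_1$ is smooth on $\RR$ and vanishes near $c^2$, and $q_0'\le-1/(2c^2)$. Hence $q$ is admissible for small $\epsilon>0$. By \eqref{abel} and Fubini's theorem (Abel inversion),
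\begin{equation}\label{prescribe}
m(s)=\tfrac\pi2(c-s)+\epsilon W_0(s).
\end{equation}
By \eqref{abel} again, $M(\bar s)$ and $M'(\bar s)$, and hence $\beta$, depend continuously on $\epsilon W_0$ in the $C^3$ norm, for supports in a fixed compact subset of $(0,c)$. By \eqref{beta}, we always have
\begin{equation}\label{betabound}
|\beta|\le1/(c-\bar s).
\end{equation}

For $x>0$ let $E(x)=\exp(-1/x-\sin(1/x))$. This function vanishes to infinite order at $0$. Its logarithmic derivative $(1+\cos(1/x))/x^2$ is nonnegative and vanishes along a sequence $x\downarrow0$. Given $\bar s\in(0,1)$ and $\lambda>0$, choose $W_0\in C_c^\infty(0,1)$ with
\begin{equation}\label{W0}
W_0(\bar s+x)=-e^{-\lambda|x|}E(|x|)\qquad\text{for small }x\neq0 .
\end{equation}
For any $c\ge1$, \eqref{prescribe} then gives $W=\epsilon W_0$, and so $\Lambda_\pm=\mp\lambda$. By Theorem \ref{main}, the wave is stable if $|\beta|<\lambda$ and unstable if $|\beta|>\lambda$.

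\begin{proof}[Proof of Theorem \ref{examples}]
(i) Take $c=1$ and $\lambda>1/(1-\bar s)$ in \eqref{W0}. By \eqref{betabound}, the wave is stable. Since $\ip\zeta{J\bar U}=1$, there is a smooth curve $U_s=\bar U^s+a(s)\zeta$ on which $\cQ=\cQ(\bar U)$, with $a(s)=O(|W'(s)|)$. Expanding $\cH+s\cQ$ at $\bar U^s$ gives
\[
\cH(U_s)-\cH(\bar U)=W(s)+O(W'(s)^2).
\]
This is negative for $s\ne\bar s$ near $\bar s$, because $W'^2\le CW^2/(s-\bar s)^4=o(|W|)$.

(ii) Consider first \eqref{model} with $c=1$. If $\beta$ vanishes at a speed $s\in(0,1)$, then $|b_+|\le|b_-|$ there, which implies $s|M'|\le M$. This cannot hold for all $s$ near $1$, since
\[
M(s)\ge\frac{2\sqrt{q_0(s^2)}}{\sqrt{1-s^2}}\ge2(1-s^2)^{-1/4}
\]
is unbounded. Choose $\bar s$ at which $\beta$ has a value $\beta_1\ne0$, and take $\lambda=|\beta_1|/2$ in \eqref{W0}. For small $\epsilon$, the perturbed law with $c=1$ has $|\beta|>\lambda$, so its wave is unstable. With the same $\epsilon W_0$ and a fixed $c>1+1/\lambda$, \eqref{betabound} gives $|\beta|<\lambda$, so the wave is stable. By \eqref{prescribe}, both laws have $\cQ(\bar U^s)=-\pi/2+\epsilon W_0'(s)$ on $(0,1)$.

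(iii) Take $c=1$, and fix a sign and a cutoff function. Near $\bar s$ let
\[
W_0(\bar s+x)=-e^{\lambda x\pm x^{3/2}}E(x),\qquad W_0(\bar s-x)=E(x)\qquad(x>0).
\]
One small $\epsilon$ is admissible for all $|\lambda|\le1/(1-\bar s)$. By \eqref{betabound}, $\lambda\mapsto\beta$ maps this interval continuously into itself. At a fixed point, $\Lambda_+=\beta$ and $\Lambda_-=+\infty$. To the right of $\bar s$,
\[
W'/W=\beta\pm\tfrac32\sqrt x+(1+\cos(1/x))/x^2 .
\]
With the plus sign, the wave is unstable by Lemma \ref{escape}. With the minus sign, Lemma \ref{trap} gives barriers on the right, and $W>0$ gives barriers on the left. The wave is then stable, as in the proof of Theorem \ref{main}.
\end{proof}

\begin{rem}
Example (i) differs from the classical Painlev\'e--Wintner examples of stable equilibria that are not minima of the potential. There, stability comes from nearby regions of higher potential. Here $W<0$ on both sides of $\bar s$, and it is the loss of energy by radiation that confines the speed.
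\end{rem}

\end{document}
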